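\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\sub}{\mathrm{sub}}

\begin{document}

\title{Invariant subspaces of elliptic systems\\ via a root of the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a self-adjoint $m\times m$ pseudodifferential system on a closed manifold whose principal symbol has $m$ distinct eigenvalues at every point. A theorem of Capoferri and Vassiliev says that, up to smoothing operators, there is exactly one orthonormal family of pseudodifferential projections which lifts the eigenprojections of the principal symbol and commutes with $A$. We give a short proof. The overdetermined system defining the projections is replaced by one equation, $[A,U]+\Lambda(U^m-\Id)=0$, for one unknown operator $U$. Its linearisation is invertible, so it is solved in the same way as one constructs a parametrix. The Leibniz rule then forces both summands to vanish, and the projections are the discrete Fourier coefficients of the powers of $U$. The proof involves no solvability conditions, resolvents or choice of eigenvectors.

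\medskip
{\bf 2020 MSC classes:} primary 58J40; secondary 47A15, 35J48.
\end{abstract}

\tableofcontents

\section{Statement of the problem}
\label{sec:problem}

Throughout, $M$ is a connected closed manifold with $\dim M=d\ge2$, and operators act on columns of $m\ge2$ complex-valued half-densities. A star denotes the formal adjoint with respect to $\int_M v^*w\,dx$, or the Hermitian conjugate of a matrix. We write $\Id$ for the identity operator and $I$ for the identity matrix.

For $t\in\mathbb R$, let $\Psi^t$ be the space of classical pseudodifferential operators of order $t$. Let $\mathcal S^t$ be the space of smooth $m\times m$ matrix-functions on $T^*M\setminus\{0\}$ that are positively homogeneous of degree $t$ in $\xi$. The principal symbol of $B\in\Psi^t$ is denoted by $\sigma_t(B)\in\mathcal S^t$, or by $B_\prin$ when $t$ is understood. The notation
\[
B\equiv C\quad\text{means}\quad B-C\in\Psi^{-\infty}.
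\]

The proof of the main theorem uses only the following basic facts of the calculus, see \cite[Section~18.1]{Hor} or \cite[Chapter~I]{Shubin}.
\begin{enumerate}[(C1)]
\item The map $\sigma_t:\Psi^t\to\mathcal S^t$ is linear and onto, with kernel $\Psi^{t-1}$. The intersection $\bigcap_{k\ge0}\Psi^{t-k}$ is the ideal $\Psi^{-\infty}$ of smoothing operators.
\item If $B\in\Psi^t$ and $C\in\Psi^{t'}$, then $BC\in\Psi^{t+t'}$ and $B^*\in\Psi^t$, with principal symbols $B_\prin C_\prin$ and $(B_\prin)^*$.
\item If $U_k\in\Psi^0$ and $U_k-U_{k-1}\in\Psi^{-k}$ for all $k\ge1$, then there is $U\in\Psi^0$ with $U-U_k\in\Psi^{-k-1}$ for all $k\ge0$ (asymptotic summation).
\end{enumerate}

Fix $s\in\mathbb R$ and an operator $A=A^*\in\Psi^s$.

\begin{assumption}
\label{ass:simple}
At each point of $T^*M\setminus\{0\}$ the matrix $A_\prin$ has $m$ distinct eigenvalues.
\end{assumption}

Label these eigenvalues $h^{(1)}<\dots<h^{(m)}$ and let $P^{(1)},\dots,P^{(m)}$ be the corresponding eigenprojections, which are Hermitian and of rank one. Since the eigenvalues are simple, the $h^{(j)}$ and $P^{(j)}$ are smooth. They are homogeneous of degrees $s$ and $0$ respectively, and
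\begin{equation}
\label{eq:spectral}
A_\prin=\sum_jh^{(j)}P^{(j)},\qquad P^{(j)}P^{(l)}=\delta_{jl}P^{(j)},\qquad\sum_jP^{(j)}=I.
\end{equation}
The indices $j,l$ always range over $1,\dots,m$.

We look for operators $P_1,\dots,P_m\in\Psi^0$ such that
\begin{gather}
\label{eq:basis}
P_jP_l\equiv\delta_{jl}P_j,\qquad\sum_jP_j\equiv\Id,\\
\label{eq:commute}
[A,P_j]\equiv0,\qquad(P_j)_\prin=P^{(j)},\\
\label{eq:adjoint}
P_j^*\equiv P_j.
\end{gather}
In the terminology of \cite{CV}, such operators form an \emph{orthonormal pseudodifferential basis} commuting with $A$. Their ranges split $L^2(M)$ into $A$-invariant pieces, up to smooth errors.

\medskip
\textbf{Question 1\ } Does the system \eqref{eq:basis}--\eqref{eq:adjoint} have a solution, and is it unique modulo $\Psi^{-\infty}$?
\medskip

Capoferri and Vassiliev \cite{CV} showed that the answer is yes. The difficulty is that, at each order of the symbol expansion, there are many more equations than unknowns.

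\medskip
\textbf{Question 2\ } Can \eqref{eq:basis}--\eqref{eq:adjoint} be replaced by an equivalent problem that is not overdetermined?
\medskip

We show that it can, and that this gives a short route to the answer to Question~1.

\section{Main results}
\label{sec:results}

Projections that almost commute with a matrix operator have a long history in microlocal analysis and adiabatic theory. They are usually constructed in one of two ways.

The first way imitates the Riesz formula. One constructs the symbol of $(A-\zeta\Id)^{-1}$ locally in phase space, with $\zeta$ as a parameter, integrates it around $h^{(j)}(x,\xi)$, and patches the results together. See Cordes \cite{Cordes}, Nenciu \cite{Nenciu}, Sj\"ostrand \cite{Sj} and Bolte and Glaser \cite{BG}.

The second way corrects an approximate projection order by order. See Emmrich and Weinstein \cite{EW} and Panati, Spohn and Teufel \cite{PST}, as well as the early note of Tarama \cite{Tarama} on projection symbols with given principal parts. The constructions of \cite[Sections~3 and~4]{CV} are of this kind, and are the closest to ours. A recent concise version, for semiclassical operator-valued symbols, is due to Benedetto, Fermanian Kammerer, Raymond and Vacelet \cite[Section~2]{BFRV}. There each step solves two equations for one unknown, subject to two sets of compatibility relations, and a second induction shows that different projections are orthogonal.

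We encode the whole family in the operator $U=\sum_j\omega^jP_j$, where $\omega=e^{2\pi i/m}$. The relations \eqref{eq:basis} then become $U^m\equiv\Id$, and the commutation relations become $[A,U]\equiv0$. Instead of imposing these two conditions separately, we impose their weighted sum
\begin{equation}
\label{eq:main}
[A,U]+\Lambda\,(U^m-\Id)\equiv0,
\end{equation}
where $\Lambda\in\Psi^s$ is an auxiliary operator with positive scalar principal symbol. This simplifies the argument in three respects.
\begin{enumerate}[(i)]
\item The linearisation of \eqref{eq:main} is an invertible map on matrices. The recursion can therefore be continued whatever the error term is, and there are no compatibility relations to verify.
\item Orthogonality and completeness of the $P_j$ need no separate symbolic argument. They are algebraic consequences of $U^m\equiv\Id$.
\item Only (C1)--(C3) are used. There are no parameter-dependent symbols, contour integrals or local constructions to be patched.
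\end{enumerate}

We have not seen equation \eqref{eq:main} in the literature, but the techniques applied to it are classical. The iteration is that of Hensel's lemma and of the parametrix construction. The device of solving a determined equation, and then recovering the original conditions from a homogeneous linear equation satisfied by their defect, is borrowed from deformation theory; see Kuranishi \cite{Kuranishi} and Fedosov \cite{Fedosov}. Passing from a periodic operator to its eigenprojections is the discrete Fourier transform.

\medskip
The main theorem is \cite[Theorem~2.2]{CV}.

\begin{theorem}
\label{thm:main}
Under Assumption~\ref{ass:simple} there exist $P_1,\dots,P_m\in\Psi^0$ satisfying \eqref{eq:basis}--\eqref{eq:adjoint}. They are determined modulo $\Psi^{-\infty}$ by \eqref{eq:basis} and \eqref{eq:commute} alone.
\end{theorem}

In \cite{CV} this is stated for elliptic $A$ of positive order, with the eigenvalues labelled according to their sign. As noted in \cite[Remark~2.8]{CV}, and used in \cite{CVcurl}, neither restriction is needed. We impose neither.

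Theorem~\ref{thm:main} contains \cite[Theorem~2.1]{CV}, which says that any $m$ mutually orthogonal Hermitian rank one projections $P^{(j)}\in\mathcal S^0$ are the principal symbols of operators satisfying \eqref{eq:basis} and \eqref{eq:adjoint}. To see this, fix a Riemannian metric, take $B\in\Psi^1$ with $B_\prin=|\xi|\sum_jjP^{(j)}$, and apply the theorem to $A=B+B^*$.

The remaining general results of \cite{CV} follow quickly. We state and prove them for completeness; none is used in the proof of Theorem~\ref{thm:main}. The first concerns a single projection. For $J=\{j\}$ it gives \cite[Theorem~4.1]{CV}.

\begin{theorem}
\label{thm:single}
Let $J\subseteq\{1,\dots,m\}$ and let $Q\in\Psi^0$ satisfy $Q^2\equiv Q$, $[A,Q]\equiv0$ and $Q_\prin=\sum_{j\in J}P^{(j)}$. Then $Q\equiv\sum_{j\in J}P_j$.
\end{theorem}

Write $B_\sub$ for the subprincipal symbol of $B$, and put $\{b,c\}:=\sum_\alpha(b_{x^\alpha}c_{\xi_\alpha}-b_{\xi_\alpha}c_{x^\alpha})$ for matrix-functions $b,c$. The next statement is \cite[Theorem~2.3]{CV}.

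\begin{theorem}
\label{thm:sub}
With $Q^{(j)}:=\frac12\bigl(\{A_\prin,P^{(j)}\}-\{P^{(j)},A_\prin\}\bigr)$ we have
\begin{multline}
\label{eq:sub}
(P_j)_\sub=\frac i2\{P^{(j)},P^{(j)}\}-iP^{(j)}\{P^{(j)},P^{(j)}\}P^{(j)}\\
+\sum_{l\ne j}\frac{P^{(j)}(A_\sub-iQ^{(j)})P^{(l)}+P^{(l)}(A_\sub+iQ^{(j)})P^{(j)}}{h^{(j)}-h^{(l)}}.
\end{multline}
\end{theorem}

If $A$ is elliptic, each $h^{(j)}$ has a constant sign $\varepsilon_j=\pm1$, because $T^*M\setminus\{0\}$ is connected. Let $\theta$ be the indicator function of $(0,+\infty)$. The last statement collects \cite[Theorems~2.5--2.7]{CV}.

\begin{theorem}
\label{thm:modulus}
Suppose in addition that $A$ is elliptic and $s>0$. Then $\theta(A)\in\Psi^0$, $|A|\in\Psi^s$ and
\begin{equation}
\label{eq:modulus}
\theta(A)\equiv\sum_{j:\,\varepsilon_j=1}P_j,\qquad
|A|\equiv\sum_j\varepsilon_jAP_j,\qquad
\varepsilon_jP_j^*AP_j\equiv P_j^*|A|P_j\ge0.
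\end{equation}
Moreover,
\begin{equation}
\label{eq:modulus-sub}
|A|_\sub=\sum_{j,l}\frac{P^{(j)}\Bigl((h^{(j)}+h^{(l)})A_\sub+\frac i2\{A_\prin,A_\prin\}-\frac i2\{|A|_\prin,|A|_\prin\}\Bigr)P^{(l)}}{|h^{(j)}|+|h^{(l)}|}.
\end{equation}
\end{theorem}

Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}, followed by the resulting algorithm for the full symbols. Theorems~\ref{thm:single}, \ref{thm:sub} and~\ref{thm:modulus} are deduced in Sections~\ref{sec:single}, \ref{sec:sub} and~\ref{sec:modulus} respectively.

\section{Pseudodifferential projections from one equation}
\label{sec:proof}

\subsection{The equation and its linearisation}

Fix a Riemannian metric on $M$, put $\lambda:=|\xi|^s$, and choose any $\Lambda\in\Psi^s$ with $\Lambda_\prin=\lambda I$. Let
\[
\omega:=e^{2\pi i/m},\qquad u:=\sum_j\omega^jP^{(j)}\in\mathcal S^0.
\]
By \eqref{eq:spectral}, $u^m=I$ and $[A_\prin,u]=0$. We shall repeatedly use the identity
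\begin{equation}
\label{eq:roots}
\sum_{r=0}^{m-1}\omega^{(j-l)r}=m\,\delta_{jl}.
\end{equation}
For $U\in\Psi^0$ and $z\in\mathcal S^t$ define
\[
F(U):=[A,U]+\Lambda(U^m-\Id),\qquad
L(z):=[A_\prin,z]+\lambda\sum_{r=0}^{m-1}u^rz\,u^{m-1-r}.
\]

\begin{lemma}
\label{lem:L}
For every $t$ the linear map $L:\mathcal S^t\to\mathcal S^{t+s}$ is bijective.
\end{lemma}

\begin{proof}
Decompose $z$ into the blocks $P^{(j)}zP^{(l)}$. The map $L$ multiplies the block $(j,l)$ by
\[
h^{(j)}-h^{(l)}+\lambda\,\omega^{-l}\sum_{r=0}^{m-1}\omega^{(j-l)r}
=\begin{cases}h^{(j)}-h^{(l)},&j\ne l,\\ m\lambda\,\omega^{-j},&j=l.\end{cases}
\]
Each of these factors is smooth, homogeneous of degree $s$ and nowhere zero.
\end{proof}

\subsection{Construction of a root of the identity}

\begin{lemma}
\label{lem:solve}
There exists $U\in\Psi^0$ with $U_\prin=u$ and $F(U)\equiv0$. It is unique modulo $\Psi^{-\infty}$.
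\end{lemma}

\begin{proof}
Let $V,W\in\Psi^0$ both have principal symbol $u$, and suppose that $X:=W-V\in\Psi^{-k}$. Telescoping $W^m-V^m$ gives
\[
F(W)-F(V)=[A,X]+\Lambda\sum_{r=0}^{m-1}W^rXV^{m-1-r}.
\]
Hence, by (C2),
\begin{equation}
\label{eq:linear}
F(W)-F(V)\in\Psi^{s-k},\qquad\sigma_{s-k}\bigl(F(W)-F(V)\bigr)=L\bigl(\sigma_{-k}(X)\bigr).
\end{equation}

\emph{Uniqueness.} If $F(V)\equiv F(W)\equiv0$, then \eqref{eq:linear} and Lemma~\ref{lem:L} show that $X\in\Psi^{-k}$ implies $X\in\Psi^{-k-1}$. Thus $X\equiv0$.

\emph{Existence.} Take any $U_0\in\Psi^0$ with principal symbol $u$. Since $[A_\prin,u]=0$ and $u^m=I$, we have $F(U_0)\in\Psi^{s-1}$. Given $U_{k-1}$ with $F(U_{k-1})\in\Psi^{s-k}$, put $U_k:=U_{k-1}+X_k$, where $X_k\in\Psi^{-k}$ is any operator with
\begin{equation}
\label{eq:step}
\sigma_{-k}(X_k)=-L^{-1}\bigl(\sigma_{s-k}(F(U_{k-1}))\bigr).
\end{equation}
Then $F(U_k)\in\Psi^{s-k-1}$ by \eqref{eq:linear}. Let $U$ be given by (C3). For every $k$ both $F(U)-F(U_k)$ and $F(U_k)$ lie in $\Psi^{s-k-1}$, so $F(U)\equiv0$.
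\end{proof}

\begin{lemma}
\label{lem:split}
The operator $U$ of Lemma~\ref{lem:solve} satisfies $U^m\equiv\Id$ and $[A,U]\equiv0$.
\end{lemma}

\begin{proof}
Put $D:=U^m-\Id\in\Psi^0$, so that $[A,U]\equiv-\Lambda D$. By the Leibniz rule,
\[
[A,D]=\sum_{r=0}^{m-1}U^r[A,U]U^{m-1-r}\equiv-\sum_{r=0}^{m-1}U^r\Lambda D\,U^{m-1-r}.
\]
Suppose that $D\in\Psi^{-k}$. As $\lambda$ is scalar, taking $\sigma_{s-k}$ of both sides gives $L(\sigma_{-k}(D))=0$. By Lemma~\ref{lem:L}, $D\in\Psi^{-k-1}$. Hence $D\equiv0$, and therefore $[A,U]\equiv0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{Existence.} Define
\begin{equation}
\label{eq:P}
P_j:=\frac1m\sum_{r=0}^{m-1}\omega^{-jr}U^r.
\end{equation}
By Lemma~\ref{lem:split}, $[A,P_j]\equiv0$. Since $u^r=\sum_l\omega^{lr}P^{(l)}$, identity \eqref{eq:roots} gives $(P_j)_\prin=P^{(j)}$. Summing \eqref{eq:P} over $j$ leaves only the term $r=0$, so $\sum_jP_j=\Id$. As $U^m\equiv\Id$, shifting the index $r$ in \eqref{eq:P} gives $UP_l\equiv\omega^lP_l$. Consequently
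\[
P_jP_l\equiv\frac1m\sum_{r=0}^{m-1}\omega^{(l-j)r}P_l=\delta_{jl}P_l.
\]
This proves \eqref{eq:basis} and \eqref{eq:commute}.

\emph{Uniqueness.} Let $P_1',\dots,P_m'\in\Psi^0$ satisfy \eqref{eq:basis} and \eqref{eq:commute}, and put $V:=\sum_l\omega^lP_l'$. Then $V_\prin=u$, $[A,V]\equiv0$ and $V^r\equiv\sum_l\omega^{lr}P_l'$ for all $r\ge0$. In particular $V^m\equiv\Id$, so $F(V)\equiv0$. By Lemma~\ref{lem:solve}, $V\equiv U$. Substituting $V$ for $U$ in \eqref{eq:P} and using \eqref{eq:roots} gives $P_j\equiv P_j'$.

\emph{Self-adjointness.} Since $A^*=A$ and the $P^{(j)}$ are Hermitian, the operators $P_j^*$ also satisfy \eqref{eq:basis} and \eqref{eq:commute}. Uniqueness gives \eqref{eq:adjoint}.
\end{proof}

\begin{remark}
Self-adjointness was used only in the last step, and the rank of the $P^{(j)}$ was never used. Apart from that step, the proof needs only \eqref{eq:spectral}, with smooth homogeneous $P^{(j)}$ and $h^{(j)}$, the latter pairwise distinct at each point. It therefore applies unchanged to operators on vector bundles and to semisimple eigenvalues of constant multiplicity, with $m$ now the number of distinct eigenvalues.
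\end{remark}

\subsection{The algorithm}

The proof computes the full symbols of the $P_j$ as follows.

\medskip
\textbf{Step 1.} Choose $U_0\in\Psi^0$ with principal symbol $\sum_j\omega^jP^{(j)}$.

\medskip
\textbf{Step 2.} For $k=1,2,\dots$ compute $f_k:=\sigma_{s-k}(F(U_{k-1}))$ and put $U_k:=U_{k-1}+X_k$, where $X_k\in\Psi^{-k}$ has principal symbol
\[
-\sum_{j\ne l}\frac{P^{(j)}f_kP^{(l)}}{h^{(j)}-h^{(l)}}-\frac1{m\lambda}\sum_j\omega^jP^{(j)}f_kP^{(j)}.
\]
This is \eqref{eq:step} with $L^{-1}$ written out.

\medskip
\textbf{Step 3.} Insert $U_k$ in place of $U$ in \eqref{eq:P}. The result is $P_j$ modulo $\Psi^{-k-1}$.

\medskip
By uniqueness, the outcome does not depend on the metric, on $\Lambda$, or on the choices made in Steps 1 and 2.

\section{Uniqueness of an individual projection}
\label{sec:single}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The operator $S:=2Q-\Id$ satisfies $S^2\equiv\Id$ and $[A,S]\equiv0$, and $S_\prin$ commutes with every $P^{(j)}$. Hence the operators $SP_jS$ satisfy \eqref{eq:basis} and \eqref{eq:commute}. By Theorem~\ref{thm:main}, $SP_jS\equiv P_j$, that is, $[Q,P_j]\equiv0$.

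Modulo $\Psi^{-\infty}$, the operator $E:=Q-\sum_{j\in J}P_j$ is therefore a difference of two commuting idempotents, so $E^3\equiv E$. Since $E\in\Psi^{-1}$, it follows that $E\equiv E^{2n+1}\in\Psi^{-2n-1}$ for all $n$. Thus $E\equiv0$.
\end{proof}

\section{The subprincipal symbol}
\label{sec:sub}

We use the composition formula
\begin{equation}
\label{eq:composition}
(BC)_\sub=B_\prin C_\sub+B_\sub C_\prin+\frac i2\{B_\prin,C_\prin\}
\end{equation}
for operators on half-densities. It is \cite[Eqn.~(1.4)]{DG}, applied entry by entry and written with our sign convention for the bracket.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Put $p:=P^{(j)}$, $q:=I-p$ and $z:=(P_j)_\sub$. By \eqref{eq:composition}, the relations $P_j^2\equiv P_j$ and $[A,P_j]\equiv0$ give
\begin{gather}
\label{eq:sub1}
pzp-qzq=pz+zp-z=-\frac i2\{p,p\},\\
\label{eq:sub2}
[A_\prin,z]=pA_\sub-A_\sub p-iQ^{(j)}.
\end{gather}
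From \eqref{eq:sub1} we get $pzp=-\frac i2p\{p,p\}p$, and hence
\[
pzp+qzq=2pzp+\frac i2\{p,p\}=\frac i2\{p,p\}-ip\{p,p\}p.
\]
For $l\ne j$, the blocks $(j,l)$ and $(l,j)$ of \eqref{eq:sub2} read
\begin{align*}
(h^{(j)}-h^{(l)})\,pzP^{(l)}&=p(A_\sub-iQ^{(j)})P^{(l)},\\
(h^{(j)}-h^{(l)})\,P^{(l)}zp&=P^{(l)}(A_\sub+iQ^{(j)})p.
\end{align*}
Since $z=pzp+qzq+\sum_{l\ne j}(pzP^{(l)}+P^{(l)}zp)$, formula \eqref{eq:sub} follows.
\end{proof}

\section{Modulus, Heaviside function and positivity}
\label{sec:modulus}

Here, as in \cite{CV}, we rely on Seeley's theorem \cite{Seeley}: if $T\in\Psi^t$, $t>0$, is elliptic, self-adjoint and strictly positive, then for every real $\alpha$ the operator $T^\alpha$ lies in $\Psi^{t\alpha}$ and has principal symbol $(T_\prin)^\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
By ellipticity, the orthogonal projection $\Pi_0$ onto $\ker A$ is smoothing. Seeley's theorem, applied to $T=A^2+\Pi_0$, shows that
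\[
\theta(A)=\tfrac12\bigl(\Id-\Pi_0+AT^{-1/2}\bigr)
\]
lies in $\Psi^0$ and has principal symbol $\sum_{j:\,\varepsilon_j=1}P^{(j)}$. This operator is an idempotent commuting with $A$, so Theorem~\ref{thm:single} gives the first relation in \eqref{eq:modulus}. The second follows from $|A|=A(2\theta(A)-\Id)$. It implies $|A|P_j\equiv\varepsilon_jAP_j$, which gives the third.

Finally, apply \eqref{eq:composition} to both sides of $|A|^2=A^2$ and multiply by $P^{(j)}$ on the left and $P^{(l)}$ on the right. As $|A|_\prin=\sum_j|h^{(j)}|P^{(j)}$, this yields the block $(j,l)$ of \eqref{eq:modulus-sub}.
\end{proof}

\end{document}
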